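\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bn}{\mathbf n}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\bF}{\mathbf F}
\newcommand{\bI}{\mathbf I}
\newcommand{\bP}{\mathbf P}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bV}{\mathbf V}
\newcommand{\BR}{\mathbb R}
\newcommand{\BA}{\mathbb A}
\newcommand{\BE}{\mathbb E}
\newcommand{\BF}{\mathbb F}
\newcommand{\BG}{\mathbb G}
\newcommand{\BH}{\mathbb H}
\newcommand{\BL}{\mathbb L}
\newcommand{\BU}{\mathbb U}
\newcommand{\BW}{\mathbb W}
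\newcommand{\BY}{\mathbb Y}
\newcommand{\CF}{\mathcal F}
\newcommand{\CK}{\mathcal K}
\newcommand{\pd}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\DV}{\operatorname{Div}}
\newcommand{\jump}[1]{[\![#1]\!]}

\begin{document}
\title{Nonexistence and regularized solvability for
compressible-incompressible two-phase flows with phase transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shibata stated a local well-posedness theorem, in the maximal $L_p$-$L_q$
regularity class, for a compressible and an incompressible fluid which
exchange mass across a nearly flat interface. We show that the statement is
false: some arbitrarily small compatible data admit no solution in this class
on any time interval. We then prove existence, with the same exponents, data
spaces and solution spaces, once the gas density in the kinematic condition
is replaced by a local average. The maximal regularity of the linearized
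problem receives a short proof, based on one solution formula for both phases
and a scalar Fourier multiplier theorem.
\end{abstract}

\section{Introduction}

When a liquid is in contact with its vapour, mass crosses the surface between
them by evaporation and condensation. The interface is then not a material
surface. During condensation, gas particles arrive at it from the interior,
and the density which they carry enters the law for its velocity.

Compressible-incompressible flows without phase transition were studied by
Denisova \cite{Den} and by Kubo, Shibata and Soga \cite{KSS}. For the case with
phase transition, Shibata \cite[Theorem 3.1]{S} stated a local well-posedness
theorem for small data. The linear theory behind it is proved in \cite{SR},
and the nonlinear argument is omitted in \cite{S}. Watanabe \cite{W1,W2} later
pointed out that the density has one derivative less than the kinematic
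condition requires, and passed to a Korteweg model for this reason.

In this paper we show that this loss of regularity is fatal to the statement:
\emph{the main theorem of \cite{S} is false, so it has no proof at full
strength}. The counterexample is Theorem \ref{thm:no}. What we prove in its
place is Theorem \ref{thm:yes}. It gives existence under the hypotheses of
\cite{S} after one coefficient in one equation has been mollified. We obtain
uniqueness only after a further mollification. The linear problem needs no
modification, and we give a short complete proof of its maximal regularity.
No result of \cite{S} or \cite{SR} is used.

\section{Modeling}

We recall the model of \cite{S}, which follows \cite{PSSS}. Let $N\ge2$ and
$x=(x',x_N)$. The gas $(+)$ and the liquid $(-)$ occupy the sets
$\pm(x_N-h(t,x'))>0$. On the interface put
\[
\bnu=(-\nabla'h,1),\quad \bn=\bnu/|\bnu|,\quad
H_\Gamma=\dv'(\nabla'h/|\bnu|),\quad \jump f=f_--f_+ .
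\]
The density, velocity, temperature and pressure are $\rho,\bu,\theta,\pi$.
The density $\rho_-=\rho_{*-}>0$ is constant, and $\pi_+=P(\rho_+,\theta_+)$.
The stress is $\bT=\bS-\pi\bI$, where
\[
\bS_+=\mu_+(\nabla\bu_++{}^T\nabla\bu_+)+(\lambda_+-\mu_+)(\dv\bu_+)\bI,
\qquad \bS_-=\mu_-(\nabla\bu_-+{}^T\nabla\bu_-).
\]
The viscosities $\mu_\pm,\lambda_+$, the specific heats $\kappa_\pm$ and the
conductivities $d_\pm$ are smooth positive functions of
$(\rho_\pm,\theta_\pm)$. The pressure law $P$, the free energies $\psi_\pm$
and the entropies $\eta_\pm$ are smooth. The surface tension $\sigma>0$ is
constant. The equations in the two phases are
\begin{gather}
\pd_t\rho_++\dv(\rho_+\bu_+)=0,\label{mass}\\
\begin{gathered}
\dv\bu_-=0,\qquad \rho(\pd_t\bu+\bu\cdot\nabla\bu)=\DV\bT,\\
\rho\kappa(\pd_t\theta+\bu\cdot\nabla\theta)-\dv(d\nabla\theta)
=\bS:\nabla\bu-\pi(1-1/\rho)\dv\bu .
\end{gathered}\label{bulk}
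\end{gather}
The last term is absent in the liquid. With the phase flux
$j=\jump\bu\cdot\bn/\jump{1/\rho}$, the interface conditions are
\begin{gather}
\jump\bu\parallel\bn,\qquad \jump{\bS\bn}\parallel\bn,\qquad
\jump\theta=0,\qquad \jump{d\nabla\theta}\cdot\bn=j\jump{\theta\eta},
\label{tang}\\
\jump{\bn\cdot\bT\bn}=\sigma H_\Gamma+j^2\jump{1/\rho},\qquad
\jump{\rho^{-1}\bn\cdot\bT\bn}=\jump\psi+\tfrac12j^2\jump{\rho^{-2}},
\label{normal0}\\
\pd_th=\frac{\jump{\rho\bu}\cdot\bnu}{\jump\rho}
=\bu_+\cdot\bnu+\frac{\rho_{*-}}{\rho_{*-}-\rho_+}\,\jump\bu\cdot\bnu .
\label{kin}
\end{gather}
We work near a state of rest with gas density $\rho_{*+}>0$ and temperature
$\theta_*>0$. A star marks the value of a quantity at this state. As in
\cite{S}, we assume
\begin{equation}\label{equil}
\rho_{*+}\ne\rho_{*-},\qquad \jump{\psi_*}+P_*\jump{1/\rho_*}=0 .
\end{equation}
Solving \eqref{normal0} for the two normal stresses gives the equivalent
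conditions
\begin{equation}\label{normal}
\bn\cdot\bT_\pm\bn+P_*=
\frac{\rho_\pm}{\jump\rho}\bigl(\sigma H_\Gamma+j^2\jump{1/\rho}\bigr)
-\frac{\rho_+\rho_-}{\jump\rho}
\bigl(\jump\psi+P_*\jump{1/\rho}+\tfrac12j^2\jump{\rho^{-2}}\bigr).
\end{equation}
By \eqref{equil}, the right side vanishes at the state of rest.

\section{Problem}

Let $\BR^N_\pm=\{\pm x_N>0\}$ and $\BR^N_0=\{x_N=0\}$, and write $f|_0$ for
the trace on $\BR^N_0$. Extend $h$ to the solution $H$ of $(1-\Delta)H=0$ in
$\BR^N_\pm$ with $H|_0=h$, and put $\bnu=(-\nabla'H,1)$. We pull back all
unknowns by $x\mapsto(x',x_N+H(t,x))$ and keep their names. This replaces
$\pd_i$ by $\pd_i^H$ and $\pd_t+\bu\cdot\nabla$ by $\pd_t+\bv\cdot\nabla$, where
\begin{equation}\label{v}
\pd_i^H=\pd_i-\frac{\pd_iH}{1+\pd_NH}\pd_N,\qquad
\bv=\Bigl(\bu',\frac{\bu\cdot\bnu-\pd_tH}{1+\pd_NH}\Bigr).
\end{equation}
In particular \eqref{mass} becomes
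\begin{equation}\label{mass2}
\pd_t\rho_++\bv_+\cdot\nabla\rho_++\rho_+D=0\quad\text{in }\BR^N_+,
\qquad D=\dv^H\bu_+ .
\end{equation}
Put $r=\rho_+-\rho_{*+}$ and $\vartheta=\theta-\theta_*$. From now on $\pi$
stands for $\pi_--P_*$. Problem (P) consists of the transformed equations
\eqref{mass}--\eqref{kin} and the initial condition
$(r,\bu,\vartheta,H)|_{t=0}=(r_0,\bu_0,\vartheta_0,H_0)$. The \emph{size} of the
data is
\[
\epsilon=\|r_0\|_{W^1_q(\BR^N_+)}
+\sum_\pm\|(\bu_{0\pm},\vartheta_{0\pm})\|_{B^{2-2/p}_{q,p}(\BR^N_\pm)}
+\|H_0\|_{B^{3-1/p}_{q,p}(\BR^N_+)} .
\]
The data are \emph{compatible} if they satisfy $\dv^{H_0}\bu_{0-}=0$,
\eqref{tang}, and \eqref{normal} with the sign $+$. The solution class is
\begin{equation}\label{class}
\begin{split}
r&\in W^1_p((0,T),L_q(\BR^N_+))\cap L_p((0,T),W^1_q(\BR^N_+)),\\
\bu_\pm,\vartheta_\pm&\in W^1_p((0,T),L_q(\BR^N_\pm))\cap
L_p((0,T),W^2_q(\BR^N_\pm)),\\
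H&\in W^1_p((0,T),W^2_q(\BR^N_\pm))\cap L_p((0,T),W^3_q(\BR^N_\pm)),
\end{split}
\end{equation}
with $\nabla\pi\in L_p((0,T),L_q(\BR^N_-))$. Theorem 3.1 of \cite{S} asserts
that, if $2/p+N/q<1$ and $T>0$, all sufficiently small compatible data give a
unique solution of (P) in this class. Our first result refutes this.

\begin{theorem}\label{thm:no}
Let $1<p,q<\infty$ with $2/p+N/q<1$, and assume \eqref{equil}. There are
compatible data of arbitrarily small size for which {\rm(P)} has no solution
in the class \eqref{class}, for any $T>0$.
\end{theorem}

Fix $0\le\varphi\in C_c^\infty(\BR^N_+)$ with integral $1$. For $0<\delta\le1$
and $f$ defined on $\BR^N_+$, set
\[
J_\delta f(x)=\int f(x+\delta y)\varphi(y)\,dy .
\]
Problem (P$_\delta$) is (P) with $\rho_+$ replaced by $J_\delta\rho_+$ in
\eqref{kin} only. It has the same compatibility conditions as (P). In problem
(P$'_\delta$) this replacement is made in every equation except \eqref{mass2},
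and also in the compatibility conditions.

\begin{theorem}\label{thm:yes}
Let $1<p,q<\infty$ with $2/p+N/q<1$, assume \eqref{equil}, and let $T>0$. There
are $c,C>0$ such that the following hold for all $0<\delta\le1$.

{\rm(1)} For all compatible data of size $\epsilon\le c\delta$, problem
{\rm(P$_\delta$)} has a solution in the class \eqref{class} with norm at most
$C\epsilon$.

{\rm(2)} The same is true for {\rm(P$'_\delta$)}. If $\epsilon$ is small enough,
depending on $\delta$ and $T$, then {\rm(P$'_\delta$)} has exactly one solution
in the class \eqref{class} whose density is given by the formula \eqref{rule}
below.
\end{theorem}

We now fix notation and recall the facts on function spaces that we use; see
\cite{Am,Tr}. On $(0,T)\times\BR^N_\pm$ or $(0,T)\times\BR^N$ we abbreviate
\begin{gather*}
\BL=L_p(L_q),\qquad \BW=L_p(W^2_q),\qquad
\BA=W^1_p(L_q)\cap L_\infty(W^1_q),\\
\BG=W^1_p(W^{-1}_q)\cap L_p(W^1_q),\qquad \BE=W^1_p(L_q)\cap L_p(W^2_q),\\
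\BH=W^1_p(W^2_q)\cap L_p(W^3_q),\qquad
\BF=\{\bF\in W^1_p(L_q)^N\mid\dv\bF\in L_p(W^1_q)\}.
\end{gather*}
Here $W^{-1}_q$ is the dual of the closure of $C_c^\infty$ in $W^1_{q'}$. When
functions from both half-spaces occur in one formula, they are regarded as
functions of $x'$ and $y=|x_N|$.

\begin{itemize}
\item[(F1)] The values at $t=0$ of the elements of $\BG,\BE,\BH$ are exactly the
elements of $B^{1-2/p}_{q,p}$, $B^{2-2/p}_{q,p}$, $B^{3-1/p}_{q,p}$,
respectively. Each of these has a lifting of comparable norm. We write
$\|f\|_{\mathbb X,t}$ for the norm of a space $\mathbb X$ over $(0,t)$. For
$\BG,\BE,\BH$ we add to it the Besov norm of $f(0)$. It then controls the Besov
norm of $f(s)$ for $s\le t$, uniformly in $t\le T$.
\item[(F2)] We have $\nabla\BH\subset\BE$ and $\nabla\BE\subset\BG$. If
$2/p+N/q<1$, then $\BE\subset\BA\subset\BG\subset L_\infty$, uniformly in $t$ for
the norms just defined. In this case $\BG$ also embeds into a space of H\"older
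continuous functions of $(t,x)$. This follows from (F1), Sobolev's embedding and
interpolation with $C^{1-1/p}([0,T],W^{-1}_q)$.
\item[(F3)] If $1/q<s<2$, odd extension is bounded from
$\{f\in B^s_{q,p}(\BR^N_+)\mid f|_0=0\}$ to $B^s_{q,p}(\BR^N)$.
\item[(F4)] The extension from $\BR^N_+$ given by
$Ef(x',-y)=4f(x',2y)-3f(x',y)$ is bounded on $W^{-1}_q$, $L_q$, $W^1_q$ and
$W^1_\infty$. The projection $\Pi$ defined by $(1-\Delta)\Pi f=0$ and
$\Pi f|_0=f|_0$ is bounded on $W^2_q(\BR^N_+)$ and $W^3_q(\BR^N_+)$.
\end{itemize}
Let $\BU$ be the space of all $U=(\bu_\pm,\vartheta_\pm,H)$ with
$\bu_\pm,\vartheta_\pm\in\BE$ and $H=\Pi H\in\BH$. We write $\|U\|_t$ for its norm
in the sense of (F1), and $\|U_0\|$ for the Besov norm of an initial value.
Constants may depend on $T$, but not on $t\le T$.

\begin{remark}
(1) We read the spaces in \cite{S} as referring to the deviations $r$ and
$\vartheta$. We impose the regularity of $H$ on each half-space, because
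$\pd_NH$ jumps across $\BR^N_0$. This only enlarges the class excluded by
Theorem \ref{thm:no}. The stress is normalized as in Section 2 of \cite{S}.
Some of the nonlinear terms listed in \cite{S} contain misprints. They do not
affect the counterexample: the contradiction uses only \eqref{mass2} and
\eqref{kin}, which appear there in equivalent form.

(2) We have $\|J_\delta r-r\|_{L_\infty}\le C\delta^{1-N/q}\|r\|_{W^1_q}$. Take
$\delta=\epsilon/c$ in Theorem \ref{thm:yes} (1). Then all small compatible data
give functions in the class \eqref{class} which satisfy \eqref{kin} up to a
uniform error $C\epsilon^{3-N/q}$, and every other equation of (P) exactly.

(3) The mismatch between $\rho_+\in W^1_q$ and \eqref{kin} is described in
\cite{W1,W2} as an obstacle to the method. We know of no earlier nonexistence
proof. Representing the density along characteristics is taken from \cite{S},
where it is credited to Tani \cite{Ta} and to Pr\"uss. The use of a compactness
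fixed point theorem for compressible flow is classical; see Valli \cite{Va}.
\end{remark}

\section{The density along characteristic curves}\label{sec:char}

In this section $2/p+N/q<1$ and $\bv=\bv_+$. Let $U\in\BU$ with
$|\nabla H|\le1/2$. By (F2), the functions $\bu,\nabla\bu,\nabla H,\nabla^2H$ are
bounded and uniformly continuous. Also $\pd_tH\in L_p(W^1_\infty)$. Hence $D$ is
continuous, and
\begin{equation}\label{vD}
\bv\in L_p(W^1_\infty),\qquad D\in L_p(W^1_q).
\end{equation}
If $\|U\|_t\le1$, both norms over $(0,t)$ are at most $C\|U\|_t$.

Let $X(t,\cdot)$ be the flow of $E\bv$. This map and its inverse have Lipschitz
constants at most $\exp\|\nabla E\bv\|_{L_1(L_\infty)}$. For
$\phi\in W^1_p(L_q)\cap L_p(W^1_q)$ on $\BR^N$, approximation by smooth
functions therefore gives, for every $t$ and almost every $x$,
\begin{equation}\label{chain}
\phi(t,X(t,x))=\phi(0,x)+\int_0^t(\pd_t\phi+E\bv\cdot\nabla\phi)(s,X(s,x))\,ds .
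\end{equation}

\begin{lemma}\label{lem:rho}
Let $\|U\|_t$ and $\|r_0\|_{W^1_q}$ be small. The formula
\begin{equation}\label{rule}
\rho_{*+}+r(s,X(s,x))=(\rho_{*+}+Er_0(x))
\exp\Bigl(-\int_0^sED(s',X(s',x))\,ds'\Bigr)
\end{equation}
gives the unique solution $r\in\BA$ on $(0,t)\times\BR^N$ of
\begin{equation}\label{mass3}
\pd_tr+E\bv\cdot\nabla r+(\rho_{*+}+r)ED=0,\qquad r(0)=Er_0 .
\end{equation}
It satisfies $\|r\|_{\BA,t}\le C(\|r_0\|_{W^1_q}+\|U\|_t)$.
\end{lemma}

\begin{proof}
The space $W^1_q$ is an algebra, and composition with $X(s,\cdot)$ or its
inverse is bounded on it. So \eqref{vD} and \eqref{rule} give the bound in
$L_\infty(W^1_q)$. The function $r$ solves \eqref{mass3} in distributions, and
the equation gives the bound for $\pd_tr$. Uniqueness follows from
\eqref{chain}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no}]
We put a corner into the initial density inside the gas, and let condensation
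carry it to the interface.

\emph{Step 1. The data.} Take $\chi\in C_c^\infty(\BR)$ and
$\zeta\in C_c^\infty(\BR^{N-1})$, both equal to $1$ near the origin. For small
$a>0$ put $j_0=-a\zeta(x')$ and $w_0=-\jump{1/\rho_*}j_0$. Let $H_0=0$,
$\bu_{0-}=0$, $\vartheta_{0-}=0$, and
\begin{gather*}
\bu_{0+}=\chi(x_N)\Bigl(-x_N\nabla'w_0,\;
w_0+\frac{x_Nj_0w_0}{2(\mu_{*+}+\lambda_{*+})}\Bigr),\qquad
\vartheta_{0+}=-\chi(x_N)\frac{x_Nj_0\theta_*\jump{\eta_*}}{d_{*+}},\\
\rho_{*+}+r_0=\rho_{*+}e^{\phi_0},\qquad
\phi_0=a\,\zeta(x')\chi(x_N)\min(|x_1|,x_N).
\end{gather*}
These data have compact support and size $O(a)$. The function $r_0$ is
Lipschitz, and the others are smooth.

On $\BR^N_0$ we have $r_0=0$, $\vartheta_0=0$, $\bu_0'=0$ and $j=j_0$. The
tangential stresses vanish there, and
$\jump{d\pd_N\vartheta_0}=j_0\theta_*\jump{\eta_*}$. Both sides of \eqref{normal}
with the sign $+$ equal $j_0w_0/2=-j_0^2\jump{1/\rho_*}/2$. So the data are
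compatible.

Suppose that a solution exists. Put $c_0=a/\rho_{*+}$. We take $a$ so small that
$c_0\le1$ and the initial gas density stays away from $\rho_{*-}$. By (F2), $r$
is uniformly continuous. After decreasing $T$, we may thus assume that
$|\nabla H|\le1/2$ and that $\rho_+$ stays away from $0$ and $\rho_{*-}$. Then
$\phi=\log(\rho_+/\rho_{*+})$ has the regularity of $r$, and
$\pd_t\phi+\bv\cdot\nabla\phi=-D$ in $\BR^N_+$. Condition \eqref{kin} reads
\begin{equation}\label{Psi}
\pd_th=\Psi(\phi|_0,t,x'),\qquad
\Psi(f,t,x')=\bu_+\cdot\bnu+
\frac{\rho_{*-}}{\rho_{*-}-\rho_{*+}e^f}\jump\bu\cdot\bnu .
\end{equation}
The functions $\Psi$, $\pd_f\Psi$ and $\pd_1\Psi$ are continuous, and
$\pd_f\Psi(0,0,0)=a/\jump{\rho_*}$. By \eqref{v} and \eqref{Psi}, the trace
$\bv|_0$ is continuous in $(t,x')$. Its value at the origin is
$(j_0(0)/\rho_{*+})\be_N=-c_0\be_N$.

\emph{Step 2. The density on the interface.} Let $0<s\le t$ and
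$\iota\in\{-1,0,1\}$. Below, $o(\cdot)$ refers to $t\to0$ and is uniform in $s$.
Let $Y$ be the integral curve of $E\bv$ with $Y(s)=\iota t\be_1$. The function
$l(\tau)=\|\nabla E\bv(\tau)\|_{L_\infty}$ is integrable, and
\[
|E\bv(\tau,x)+c_0\be_N|\le o(1)+l(\tau)|x|\qquad(0<\tau<t).
\]
Gronwall's inequality gives $|Y|\le Ct$ on $[0,s]$, and then
\begin{equation}\label{foot}
Y(0)=\iota t\be_1+c_0s\be_N+o(t).
\end{equation}
Moreover $\dot Y_N=v_N(\tau,Y',0)+l_1(\tau)Y_N$ with $|l_1|\le l$. The first term
is negative for small $t$, and $Y_N(s)=0$. Hence $Y_N>0$ on $[0,s)$.

For $s'<s$, the curves starting near $Y(0)$ also stay in $\BR^N_+$ up to time
$s'$. Apply \eqref{chain} to $E\phi$ along almost all of them. Since $\phi$ and
$D$ are continuous, the resulting identity holds along $Y$, and we may let
$s'\to s$. As $c_0s\le t$, we obtain
\begin{equation}\label{corner}
\phi(s,\iota t\be_1)=\phi_0(Y(0))-\int_0^sD(\tau,Y(\tau))\,d\tau
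=ac_0|\iota|s-sD(0,0)+o(t).
\end{equation}

\emph{Step 3. The contradiction.} By \eqref{Psi}, \eqref{corner} and the mean
value theorem,
\[
\pd_th(s,\pm t\be_1)-\pd_th(s,0)
=\frac{a^2c_0}{\jump{\rho_*}}\,s\pm t\,\pd_1\Psi(0,0,0)+o(t).
\]
Add the two identities and integrate over $0<s<t$. Since $h(0,\cdot)=0$,
\[
h(t,t\be_1)-2h(t,0)+h(t,-t\be_1)=\frac{a^2c_0}{\jump{\rho_*}}\,t^2+o(t^2).
\]
But $\pd_1^2h$ is continuous and vanishes at time $0$, so the left side is
$o(t^2)$. This is a contradiction.
\end{proof}

\section{Maximal $L_p$-$L_q$ regularity}

Let $\bS_{*\pm}$ be $\bS_\pm$ with the coefficients frozen at the state of rest.
Put $\bT_{*+}=\bS_{*+}$, $\bT_{*-}=\bS_{*-}-\pi\bI$ and
$\sigma_\pm=\sigma\rho_{*\pm}/\jump{\rho_*}$. The linearized problem consists of
the equations
\begin{equation}\label{L1}
\rho_*\pd_t\bu-\DV\bT_*=\bff,\qquad \dv\bu_-=\dv\bF,\qquad
\rho_*\kappa_*\pd_t\vartheta-d_*\Delta\vartheta=f_0
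\end{equation}
in the half-spaces, the initial condition $U(0)=U_0$, and the following
conditions on $\BR^N_0$, where $1\le i\le N-1$:
\begin{equation}\label{L2}
\begin{gathered}
\jump{u_i}=\ell_i,\qquad \jump{(\bT_*)_{iN}}=g_i,\qquad
\jump\vartheta=\ell_0,\qquad \jump{d_*\pd_N\vartheta}=g_0,\\
(\bT_{*\pm})_{NN}=\sigma_\pm\Delta'H+g_\pm,\qquad
\pd_tH-\jump{\rho_*u_N}/\jump{\rho_*}=g_H .
\end{gathered}
\end{equation}
Write $f=(f_0,\bff)$, $g=(g_0,\dots,g_{N-1},g_+,g_-)$ and
$\ell=(\ell_0,\dots,\ell_{N-1})$. The data are
\[
\CF=(f,\bF,g,\ell,g_H)\in\BL\times\BF\times\BG\times\BE\times\BW,
\]
with norm $\|\CF\|_t$. The functions $g,\ell,g_H$ are given on $\BR^N_+$, and
only their traces enter the problem.

\begin{theorem}\label{thm:lin}
Let $1<p,q<\infty$, $0<T<\infty$ and $\rho_{*+}\ne\rho_{*-}$. Assume one of the
following.
\begin{itemize}
\item[\rm(a)] $U_0=0$, and $\bF,g,\ell$ vanish at $t=0$.
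\item[\rm(b)] $2/p+1/q<1$, $\dv\bu_{0-}=\dv\bF(0)$, and the conditions in
\eqref{L2}, other than those containing $g_-$ and $g_H$, hold at $t=0$.
\end{itemize}
Then the linearized problem has a unique solution with $U\in\BU$ and
$\nabla\pi\in\BL$. It satisfies
\begin{equation}\label{MR}
\|U\|_t+\|\nabla\pi\|_{\BL,t}\le C(\|U_0\|+\|\CF\|_t)\qquad(0<t\le T).
\end{equation}
\end{theorem}

This corresponds to Theorems 4.1 and 4.2 of \cite{S}. The inequality in (b)
ensures that the traces in the compatibility conditions exist. We prove the
theorem in Section \ref{sec:op}. In the rest of this section $2/p+N/q<1$, and we
deduce Theorem \ref{thm:yes}. Let $\chi$ be the cutoff of Section
\ref{sec:char}.

\begin{lemma}\label{lem:prod}
For $R\ge1$ and $0<t\le T$,
\begin{gather*}
\|fg\|_{\BG,t}\le C\|f\|_{\BA,t}\|g\|_{\BG,t},\qquad
\|fg\|_{\BE,t}\le C\|f\|_{\BE,t}\|g\|_{\BE,t},\\
\|\chi(Ry)f\|_{\BG,t}\le CR^{-1}\|f\|_{\BA,t}
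+CR\bigl(\|f(0)\|_{W^1_q}+\|f\|_{L_p((0,t),W^1_q)}\bigr).
\end{gather*}
\end{lemma}

\begin{proof}
Since $q>N$, we have $W^1_q\subset L_\infty$ and $W^1_{q'}\subset L_{q/(q-2)}$.
So multiplication by an element of $W^1_q$ is bounded on $W^1_q$ and $W^1_{q'}$.
By duality and interpolation it is bounded on $W^{-1}_q$ and $B^{1-2/p}_{q,p}$.
Together with $\|g\pd_tf\|_{\BL}\le\|g\|_{L_\infty}\|\pd_tf\|_{\BL}$, this gives
the first estimate. The second follows from the product rule, (F2), and the
fact that $B^{2-2/p}_{q,p}$ is an algebra. For the third, apply Poincar\'e's
inequality to test functions in the strip $0<y<C/R$. This gives
$\|\chi(Ry)\pd_tf\|_{W^{-1}_q}\le CR^{-1}\|\pd_tf\|_{L_q}$, and the other parts of
the norm are immediate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:yes}]
\emph{Step 1. The form of the nonlinear terms.} Put
$\bw=(\bu_\pm,\vartheta_\pm)$. Let $Z=(r,\bw,\nabla H)$ for (P$_\delta$), and
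$Z=(J_\delta r,\bw,\nabla H)$ for (P$'_\delta$).

Multiply the momentum equation of the liquid by $\bI+\nabla H\otimes\be_N$, which
turns $\nabla^H\pi$ into $\nabla\pi$. Multiply $\dv^H\bu_-=0$ by $1+\pd_NH$. Express
the first two conditions in \eqref{tang} by means of the tangent vectors
$\be_i+(\pd_iH)\be_N$, and use \eqref{normal} for the normal stresses. The
problem becomes \eqref{L1}, \eqref{L2} with
\begin{equation}\label{NL}
\begin{split}
f&=\mathsf a(Z)(\pd_t\bw,\nabla^2\bw)
+\mathsf c(Z)\bigl((\nabla Z,\pd_tH)\otimes\nabla\bw\bigr)+\mathsf c(Z)\nabla Z,\\
g&=\mathsf a(Z)(\nabla\bw,\nabla^2H)+\chi(Ry)\mathsf b(Z),\qquad
g_H=\mathsf q(J_\delta r,\bw,\nabla H),\\
\bF&=(-(\pd_NH)\bu_-',\ \nabla'H\cdot\bu_-'),\qquad
\ell_i=-(\pd_iH)\jump{u_N},\qquad \ell_0=0 .
\end{split}
\end{equation}
Here $\mathsf a,\mathsf b,\mathsf c,\mathsf q$ denote various matrix or vector
valued functions, smooth near $0$ and independent of $\delta$, such that
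\[
\mathsf a(0)=0,\qquad \mathsf b(0)=0,\qquad \mathsf q(0)=0,\qquad
\mathsf q'(0)=0 .
\]
The equality $\mathsf b(0)=0$ uses \eqref{equil}. The factor $\chi(Ry)$ does not
change the trace, so $R\ge1$ is at our disposal. We use it to handle
$\mathsf b(Z)$, which is not quadratically small.

Suppose that $n_t=\|U\|_t+\|r\|_{\BA,t}$ is small. Then
$\|Z\|_{\BA,t}+\|\mathsf a(Z)\|_{\BA,t}\le Cn_t$. By (F2) and Lemma
\ref{lem:prod}, the first two terms of $f$, the first term of $g$, and
$\bF,\ell$ have norms at most $Cn_t^2$. For small $\|V\|_{W^1_q}$ we have
\[
\|\mathsf q(V)\|_{W^2_q}\le C\|V\|_{W^1_q}\|V\|_{W^2_q}.
\]
Since $\|J_\delta r\|_{W^2_q}\le C\delta^{-1}\|r\|_{W^1_q}$, it follows that
$\|g_H\|_{\BW,t}\le C\delta^{-1}n_t^2$. This is the only point in the existence
proof where the mollifier is needed. The two remaining terms are estimated
directly and by the last part of Lemma \ref{lem:prod}. Altogether,
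\begin{equation}\label{NLest}
\|\CF\|_t\le C(\delta^{-1}n_t+R^{-1})n_t
+CR\bigl(\|Z(0)\|_{W^1_q}+\|Z\|_{L_p((0,t),W^1_q)}\bigr).
\end{equation}

\emph{Step 2. An invariant set.} For $M,\beta\ge1$ let
\[
\CK=\{U\in\BU\mid U(0)=U_0,\ \|U\|_t\le M\epsilon e^{\beta t}
\text{ for }0<t\le T\}.
\]
This set is closed, bounded and convex. By (F1) and (F4) it is nonempty for
large $M$. Assume that $M\epsilon e^{\beta T}$ is small. Given $U\in\CK$, define
$r$ by Lemma \ref{lem:rho} and $\CF$ by \eqref{NL}. The compatibility of the
initial data is exactly condition (b) of Theorem \ref{thm:lin}. Let $\Phi(U)$ be
the solution given by that theorem.

By Lemma \ref{lem:rho}, both $n_t$ and $\|Z(t)\|_{W^1_q}$ are at most
$CM\epsilon e^{\beta t}$. So \eqref{MR} and \eqref{NLest} give
\[
\|\Phi(U)\|_t\le C_1\Bigl(\frac1R+\frac R{\beta^{1/p}}+\frac RM
+\frac{M\epsilon e^{\beta T}}\delta\Bigr)M\epsilon e^{\beta t},
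\]
with $C_1$ independent of $R,\beta,M,\delta,\epsilon$. Choose first $R$, then
$\beta$ and $M$, and finally $c$, so that each of the four fractions is at most
$1/(4C_1)$ when $\epsilon\le c\delta$. Then $\Phi(\CK)\subset\CK$.

\emph{Step 3. Existence.} The space $\BU$ is separable and reflexive. So $\CK$
is compact and metrizable in the weak topology. By the Schauder--Tychonoff
theorem, a continuous self-map of a nonempty compact convex subset of a locally
convex space has a fixed point. It therefore suffices to show that
$U_n\rightharpoonup U$ in $\CK$ implies $\Phi(U_n)\rightharpoonup\Phi(U)$.

By (F2) and the Arzel\`a--Ascoli theorem,
$\bw_n,\nabla\bw_n,\nabla H_n,\nabla^2H_n$ converge locally uniformly. By
\eqref{v} and \eqref{vD}, $E\bv_n$ and $\nabla E\bv_n$ then converge weakly in
$L_p(L_q)$ on bounded sets. Every subsequence of $(r_n)$ has a further
subsequence which converges locally uniformly to an element of $\BA$. Writing
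\[
E\bv_n\cdot\nabla r_n=\dv(r_nE\bv_n)-r_n\dv E\bv_n,
\]
we pass to the limit in \eqref{mass3}. By uniqueness, the limit is the density
$r$ associated with $U$. So the whole sequence converges to $r$.

Each term in \eqref{NL} is now a product of locally uniformly convergent
factors and at most one weakly convergent factor. Hence $\CF_n\to\CF$ in
distributions. The sequence is bounded in the reflexive data space, so it
converges weakly there. The solution operator of Theorem \ref{thm:lin} is
bounded and linear on the closed subspace defined by (b). Thus
$\Phi(U_n)\rightharpoonup\Phi(U)$. A fixed point of $\Phi$ solves the problem and
has norm at most $C\epsilon$. This proves existence in (1) and (2).

\emph{Step 4. Uniqueness for {\rm(P$'_\delta$)}.} Let $U_1$ be the solution just
found. Let $U_2$ be another one whose density is given by \eqref{rule}, and
denote differences by a bar. Suppose that $\|U_1\|_t,\|U_2\|_t\le m$, with $m$
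small and $\epsilon\le m$. We have
\[
(\pd_t+E\bv_1\cdot\nabla+ED_1)\bar r
=-E\bar\bv\cdot\nabla r_2-(\rho_{*+}+r_2)E\bar D .
\]
The right side has norm at most $C\|\bar U\|_t$ in $\BL$ over $(0,t)$. Using first
\eqref{chain} and then the equation, we get
\[
\|\bar r\|_{L_\infty((0,t),L_q)}+\|\pd_t\bar r\|_{L_p((0,t),W^{-1}_q)}
\le C\|\bar U\|_t .
\]
The operator $J_\delta$ maps $W^{-1}_q$ to $W^2_q$. Therefore
$\|\bar Z\|_{\BA,t}+\|J_\delta\bar r\|_{\BW,t}\le C_\delta\|\bar U\|_t$. Apply the
estimates of Step 1 to the difference of the two versions of \eqref{NL}. Since
$\bar Z(0)=0$, \eqref{MR} yields
\[
\|\bar U\|_t\le C_\delta(m+R^{-1})\|\bar U\|_t
+C_\delta R\Bigl(\int_0^t\|\bar U\|_s^p\,ds\Bigr)^{1/p}.
\]
Fix $m$ and $R$ with $C_\delta(m+R^{-1})\le1/2$. Gronwall's inequality gives
$U_1=U_2$ on $(0,t)$.

Finally, take $\epsilon$ so small that $\|U_1\|_T\le m/2$. The function
$t\mapsto\|U_2\|_t$ is continuous and tends to $\|U_0\|\le m/2$ as $t\to0$. We have
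shown that it is at most $m/2$ whenever it is at most $m$. Hence $U_1=U_2$ on
$(0,T)$, and the densities and pressures agree as well.
\end{proof}

\begin{remark}
Some rule such as \eqref{rule} is needed for uniqueness, because \eqref{mass2}
does not determine the density of newly evaporated gas. To see this for
(P$_\delta$), take the data of Section \ref{sec:char} with $j_0=+a\zeta$ and
$r_0=0$. The existence proof works with any small $W^1_q$ extension of $r_0$ in
place of $Er_0$. Use the two extensions given by $\phi_0=0$ and by
$\phi_0=a\zeta\chi\min(x_N,0)$. As in \eqref{foot}, the characteristic through
$(t,0)$ starts at $-c_0t\be_N+o(t)$. By \eqref{rule}, the two values of
$\phi(t,0)$ differ by $ac_0t+o(t)$. So the two solutions are distinct. We do not
know whether (P$_\delta$) has a unique solution once the rule is fixed.
\end{remark}

\section{Solution operators}\label{sec:op}

We now prove Theorem \ref{thm:lin}, dropping the stars. We use the following
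mixed-norm form of the Marcinkiewicz multiplier theorem.

\begin{theorem}[Lizorkin \cite{Li}]\label{thm:Li}
Let $1<p,q<\infty$. Let $m(\zeta)$ be smooth off the coordinate hyperplanes of
$\BR^{1+N}$, and let $\zeta^\alpha\pd^\alpha m$ be bounded for all
$\alpha\in\{0,1\}^{1+N}$. Then $m$ is a Fourier multiplier on
$L_p(\BR,L_q(\BR^N))$.
\end{theorem}

Until Step 4 of the proof below, functions are defined for all $t\in\BR$ and
vanish for $t<0$. All norms carry the weight $e^{-\gamma t}$, with a fixed large
$\gamma\ge1$. Let $z$ be the Laplace variable, $\operatorname{Re}z\ge\gamma$, and
let $\xi=(\xi',\xi_N)$ be the Fourier variable. We identify symbols with their
operators. All our symbols are holomorphic in $z$.

Write $m\prec w$ if $m$ and all its iterated derivatives by $z\pd_z$ and
$\xi_i\pd_{\xi_i}$ are $O(w)$. If $m\prec1$, then $m$ is bounded on $\BL$ by
Theorem \ref{thm:Li}. It preserves vanishing for $t<0$ by the Paley--Wiener
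theorem. The relation $\prec$ respects sums and products. By the chain rule,
\begin{equation}\label{calc}
m\prec w\ \text{ and }\ |m|\ge w/C\quad\Longrightarrow\quad m^s\prec w^s
\qquad(s\in\BR),
\end{equation}
for any smooth branch of the power. Thus only lower bounds need to be checked.

Put $k=|\xi'|$ and $\Lambda=(z+k^2)^{1/2}$. We say that $m$ has \emph{order} $s$
if $m\prec|\Lambda|^s$. The two phases are treated together by setting
\begin{gather*}
\omega_+=\frac{\lambda_+}{\lambda_++\mu_+},\qquad \omega_-=1,\\
A=\Bigl(k^2+(1-\omega)\frac{\rho z}\mu\Bigr)^{1/2},\qquad
B=\Bigl(k^2+\frac{\rho z}\mu\Bigr)^{1/2},\\
b_1=\frac1\mu\Bigl(\frac1B-\frac{\omega}{A+B}\Bigr),\quad
b_2=\frac1B-\frac{2\omega}{A+B},\quad
b_3=\mu\Bigl(\frac1B-\frac{4\omega}{A+B}\Bigr).
\end{gather*}
The arguments of $A$ and $B$ lie between $0$ and $\frac12\arg z$. By
\eqref{calc}, $A$ and $B$ have order $1$, $\xi'/A$ has order $0$, and $1/B$,
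$1/(A+B)$, $b_1,b_2,b_3$ have order $-1$.

Below, $\sum$ is the sum over the two phases. Only two further symbols have to
be inverted:
\begin{gather*}
L=\sum(\mu B-k^2b_3)=\sum\Bigl(\frac{\rho z}B+\frac{4\mu\omega k^2}{A+B}\Bigr),\\
M=z+k^2\Theta,\quad\text{where}\quad
\Theta=\frac{\sigma}{\jump\rho^2}
\Bigl(\sum\rho^2b_1+\frac{k^2}L\Bigl(\sum\rho b_2\Bigr)^2\Bigr).
\end{gather*}

\begin{lemma}\label{lem:sym}
The symbol $1/L$ has order $-1$. If $\gamma$ is large, then
$1/M\prec(|z|+k)^{-1}$.
\end{lemma}

\begin{proof}
By conjugation we may assume $\operatorname{Im}z\ge0$. The four terms in the
second expression for $L$ have arguments in $[-\pi/4,\pi/2]$. This sector has
opening less than $\pi$, so $|L|$ is comparable to the sum of their moduli, and
hence to $|\Lambda|$. Now \eqref{calc} gives the first claim.

It follows that $\Theta$ has order $-1$. So $M\prec|z|+k$ and
$|k^2\Theta|\le C_0k$, with $C_0$ independent of $\gamma$. If $|z|\ge2C_0k$, then
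$|M|\ge|z|/2$. Otherwise $|z|/k^2\le4C_0^2/\gamma$. By homogeneity,
$k\Theta(z,k)=\Theta(z/k^2,1)$. At $(z,k)=(0,1)$ we have $b_1=(1-\omega/2)/\mu>0$,
$b_2\in\BR$ and $L>0$, so $\Theta_0=\Theta(0,1)>0$. For large $\gamma$, continuity
gives $|k\Theta-\Theta_0|\le\Theta_0/2$. Then
\[
|M|\ge(|z|+\Theta_0k)/\sqrt2-\Theta_0k/2 .
\]
In both cases $|M|\ge(|z|+k)/C$, and \eqref{calc} applies.
\end{proof}

On the half-space $y>0$ let $\BY=\{g\mid\Lambda g,\ \pd_yg\in\BL\}$. Symbols of
order $0$ in $(z,\xi')$ are bounded on $\BY$. We also have $\BG\subset\BY$.
Indeed, with $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$,
\[
\Lambda Eg=\frac{\Lambda\langle\xi\rangle}{z+\langle\xi\rangle^2}
\bigl(z\langle\xi\rangle^{-1}Eg+\langle\xi\rangle Eg\bigr),
\]
and the fraction is $\prec1$.

For $K=A$ or $K=B$ put $I_Kf(y)=\int_0^ye^{-K(y-s)}f(s)\,ds$. This is the symbol
$(K+i\xi_N)^{-1}$ applied to the zero extension of $f$. Since $|\arg K|\le\pi/4$,
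we have $K/(K+i\xi_N)\prec1$. Also $e^{-Ky}g|_0=g-I_K(\pd_y+K)g$. Hence
\begin{equation}\label{poisson}
\|KI_Kf\|_\BL\le C\|f\|_\BL,\qquad
\bigl\|Ke^{-Ky}g|_0\bigr\|_\BL\le C\|g\|_\BY .
\end{equation}

The next lemma solves the equations in one phase when the tangential velocity
and the normal stress are prescribed. We reflect the liquid to $y>0$. This
changes the signs of $u_N$ and of $T_{iN}$ for $i<N$.

\begin{lemma}\label{lem:one}
Let $\Lambda\ba'\in\BY^{N-1}$ and $\tau\in\BY$, and put $\alpha=i\xi'\cdot\ba'$. In
either phase, the equations for $\bu$ in \eqref{L1} with $\bff=0$ and $\bF=0$
have a solution $\bu\in\BE$, with $\nabla\pi\in\BL$ in the liquid, such that on
$y=0$
\begin{equation}\label{DN}
\begin{aligned}
\bu'&=\ba',& u_N&=-(b_1\tau+b_2\alpha),\\
T_{NN}&=\tau,&\qquad (T_{iN})_{i<N}&=-\mu B\ba'-i\xi'(b_2\tau+b_3\alpha).
\end{aligned}
\end{equation}
Its norm is at most $C(\|\Lambda\ba'\|_\BY+\|\tau\|_\BY)$.
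\end{lemma}

\begin{proof}
By density we may compute with smooth, rapidly decreasing data whose
frequencies $\xi'$ lie in a compact set not containing $0$. Put
$a_N=-(b_1\tau+b_2\alpha)$, $\ba=(\ba',a_N)$, $Q_0=\tau+2\mu\alpha$, and
\begin{equation}\label{formula}
Q=e^{-Ay}Q_0|_0,\qquad \bV=\frac{I_B\nabla Q}{A+B},\qquad
\bu=e^{-By}\ba|_0+\frac\omega\mu\bV .
\end{equation}
In the liquid put $\pi=-Q$. Since $\pd_yQ=-AQ$, we have
\[
\bV|_0=0,\qquad \pd_y\bV=-B\bV+\frac{\nabla Q}{A+B},\qquad
\pd_y^2\bV=B^2\bV-\nabla Q .
\]
As $Q_0$ and $\Lambda\ba$ belong to $\BY$, \eqref{poisson} bounds first
$\nabla Q=(i\xi',-A)Q$, and then $\Lambda^2\bu$, $\Lambda\pd_y\bu$ and $\pd_y^2\bu$, in
$\BL$. This proves the estimate.

The same identities give
\begin{equation}\label{ode}
\mu(B^2-\pd_y^2)\bu=\omega\nabla Q,\qquad
\mu\pd_y\bu=-\mu B\ba+\frac{\omega\,(i\xi',-A)}{A+B}Q_0\quad\text{on }y=0 .
\end{equation}
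We claim that $G=\mu\dv\bu-(1-\omega)Q$ vanishes. By the first identity,
\[
(B^2-\pd_y^2)G=\bigl(\omega(A^2-k^2)-(1-\omega)(B^2-A^2)\bigr)Q=0 .
\]
By the second identity and $a_N=\alpha/B-b_1Q_0$, on $y=0$ we have
\[
\mu\dv\bu=\Bigl(\mu Bb_1-\frac{\omega A}{A+B}\Bigr)Q_0=(1-\omega)Q_0 .
\]
Thus $G|_0=0$. Since $G$ decays as $y\to\infty$, it is zero.

So $\dv\bu=0$ in the liquid, and $Q=(\lambda+\mu)\dv\bu$ in the gas. In both
cases the first identity in \eqref{ode} is the momentum equation, and
$T_{NN}=Q-2\mu\dv'\bu'$, which equals $\tau$ on $y=0$. The formula for
$(T_{iN})_{i<N}=\mu(\pd_y\bu'+i\xi'u_N)$ follows from the second identity in
\eqref{ode}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}]
\emph{Step 1. Removal of $\bF$, $\ell$ and $f$.} Let
$\bP=\xi\otimes\xi/|\xi|^2$. For a vector field on a half-space, a tilde denotes
the extension with odd tangential components and even normal component.

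Put $\bV=\bP\tilde\bF$. The function $\dv\bV=\dv\tilde\bF$ is the odd extension of
$\dv\bF$, and $\nabla\bV=\bP\dv\tilde\bF$. So $\bV$, $\pd_t\bV$, $\nabla\bV$ and
$\nabla'\nabla\bV$ belong to $\BL$. As $\nabla\bV$ is symmetric, the only second
derivative left is $\pd_N^2V_N=\pd_N\dv\bF-\pd_N\dv'\bV'$, which belongs to $\BL$ on
$\BR^N_-$. Thus $\bV\in\BE$ there. Subtracting it from $\bu_-$ removes $\bF$.

Next, adding $\ell_i$ to $u_{+i}$ and $\ell_0$ to $\vartheta_+$ removes $\ell$.

Finally, in each phase solve the equations on $\BR^N$ with the force $\tilde\bff$:
\[
\bu_+=\frac{(\bI-\bP)\tilde\bff_+}{\rho z+\mu|\xi|^2}
+\frac{\bP\tilde\bff_+}{\rho z+(\lambda+\mu)|\xi|^2},\qquad
\bu_-=\frac{(\bI-\bP)\tilde\bff_-}{\rho z+\mu|\xi|^2},\qquad
\nabla\pi=\bP\tilde\bff_- .
\]
Solve the heat equations in the same way, with the odd extension of $f_0$. The
velocities and temperatures so obtained belong to $\BE$. The functions $\bu'$ and
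$\vartheta$ are odd, and $\pi$ can be chosen odd, so their traces vanish.
Subtracting these solutions removes $f$ and keeps $\ell=0$.

These operations change $g$ within $\BG$ and $g_H$ within $\BW$, with the
corresponding bounds. So we may assume that $f$, $\bF$ and $\ell$ vanish.

\emph{Step 2. Matching the two phases.} Put $\hat B=(k^2+\rho\kappa z/d)^{1/2}$.
The temperatures are
\[
\vartheta_\pm=e^{-\hat B_\pm y}\Bigl(\sum d\hat B\Bigr)^{-1}g_0|_0 .
\]
They belong to $\BE$, because \eqref{poisson} also holds for $K=\hat B$.

Let normal stresses $\tau_\pm\in\BY$ be given, and put $\bg'=(g_1,\dots,g_{N-1})$.
Use Lemma \ref{lem:one} in both phases with the same $\ba'$. By \eqref{DN} and
the reflection, the conditions $\jump{T_{iN}}=g_i$ hold if
\begin{equation}\label{match}
\Bigl(\sum\mu B\Bigr)\ba'+i\xi'\sum(b_2\tau+b_3\alpha)=\bg' .
\end{equation}
Taking the scalar product with $i\xi'$ leads to
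\begin{equation}\label{alpha}
\alpha=L^{-1}\Bigl(i\xi'\cdot\bg'+k^2\sum b_2\tau\Bigr).
\end{equation}
Conversely, define $\alpha$ by \eqref{alpha} and then $\ba'$ by \eqref{match}. The
same computation shows that $i\xi'\cdot\ba'=\alpha$. By Lemma \ref{lem:sym},
$\alpha$ and $\Lambda\ba'$ are obtained from $(\bg',\tau_\pm)$ by symbols of order
$0$. They therefore belong to $\BY$, as Lemma \ref{lem:one} requires.

\emph{Step 3. The height.} Let $\bu^0$ be the velocity of Step 2 for the given
$\bg'$ and $\tau_\pm=g_\pm$. Put
\[
H^1=M^{-1}\bigl(g_H+\jump{\rho u^0_N}/\jump\rho\bigr).
\]
The bracket, regarded as a function of $(t,x',y)$, belongs to $\BW$. By Lemma
\ref{lem:sym}, $H^1$, $\pd_tH^1$ and $\nabla'H^1$ belong to $\BW$. In particular
$\Delta'H^1\in\BG\subset\BY$.

Let $\bu^1$ be the velocity of Step 2 for $\bg'=0$ and
$\tau_\pm=-\sigma_\pm k^2H^1$. By \eqref{DN} and \eqref{alpha}, on $y=0$,
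\[
\frac{\jump{\rho u^1_N}}{\jump\rho}
=\frac1{\jump\rho}\sum\rho(b_1\tau+b_2\alpha)=-k^2\Theta H^1 .
\]
Hence $\bu^0+\bu^1$, the sum of the two pressures, and $H=\Pi H^1$ solve the
problem. By (F4), $H$, $\pd_tH$ and $\nabla'H$ belong to $\BW$. Since
$\pd_y^2H=(1-\Delta')H$, we get $H\in\BH$.

\emph{Step 4. Case {\rm(a)}.} Given data on $(0,t)$, reflect them evenly about
time $t$ and extend them by zero outside $(0,2t)$. Steps 1--3 give a solution on
$(0,t)$ which satisfies \eqref{MR}. It remains to prove uniqueness on each
$(0,t)$. This also shows that these solutions are restrictions of the one on
$(0,T)$.

Let $(U,\pi)$ solve the problem with zero data. Let $(\hat U,\hat\pi)$ be a
solution for the exponents $(p',q')$ whose only nonzero datum is a test function
$\bff$. Multiply the momentum equation for $U$ at time $s$ by $\hat\bu(t-s)$. By
Green's formula and \eqref{L2},
\begin{equation}\label{green}
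\int_{\BR^N_+\cup\BR^N_-}\bigl(\rho\,\pd_t\bu\cdot\hat\bu+\bS(\bu):\nabla\hat\bu\bigr)dx
+\sigma\int_{\BR^N_0}\nabla'H\cdot\nabla'\pd_t\hat H\,dx'=0,
\end{equation}
where the functions with a hat are evaluated at $t-s$.

To justify the pressure term, write $\pi=\pi_1+\pi_2$ with
$\pi_1=2\mu_-\pd_Nu_{-N}-\sigma_-\Delta'H\in W^1_q$. Then $\pi_2|_0=0$. By Hardy's
inequality and a cutoff, $\nabla\pi_2$ is an $L_q$ limit of gradients of
functions in $C_c^\infty(\BR^N_-)$. So it annihilates the solenoidal field
$\hat\bu_-$.

Integrate \eqref{green} over $0<s<t$. Since both initial values vanish,
integration by parts in $s$ shows that the left side is symmetric in $U$ and
$\hat U$. Exchanging their roles gives $\int_0^t\!\int\bff(t-s)\cdot\bu(s)\,dx\,ds=0$.
Thus $\bu=0$, and the equations give $H=0$ and $\pi=0$. The same argument,
without the pressure and surface terms, gives $\vartheta=0$.

\emph{Step 5. Case {\rm(b)}.} Subtract a lifting of $U_0$, so that $U_0=0$. Then
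$\dv\bF(0)=0$, and we may replace $\bF$ by $\bF-\bF(0)$. Replacing $\pi$ by
$\pi+g_-$ removes $g_-$ and adds $\nabla g_-\in\BL$ to $\bff_-$. By compatibility,
the remaining components of $g(0)$ and $\ell(0)$ have zero trace. By (F3) and
(F1), their odd extensions have liftings in $\BG$ and $\BE$ on $\BR^N$. Take the
odd parts of these liftings and subtract them from $g$ and $\ell$. This does not
change the traces on $\BR^N_0$. We are now in case (a), with data bounded by
$C(\|U_0\|+\|\CF\|_t)$.
\end{proof}

\begin{remark}
(1) The proof in \cite{SR} starts from $\mathcal R$-bounded solution operators
for the Lam\'e and Stokes free boundary problems in a half-space. It then
analyses a Lopatinski determinant and applies an operator-valued multiplier
theorem. Here these steps are replaced by the formula \eqref{formula} and the
two scalar bounds of Lemma \ref{lem:sym}. We neither need nor reprove the
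$\mathcal R$-bounds on a sector obtained in \cite{SR}.

(2) Several devices above are known. Odd and even reflections are classical.
The identity before \eqref{poisson} is a variant of Volevich's trick, and $Q$ is
the linear form of the effective viscous flux. Reduction to a scalar symbol for
the height is used in \cite{PS,SS}, and uniqueness by duality in \cite{SS}. For
incompressible fluids, Kajiwara \cite{K1,K2} has also simplified the half-space
and two-phase theory by means of explicit solution formulas.
\end{remark}

\end{document}
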